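# Real chromatic roots of plane triangulations are dense in [2.675, 4]

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mactabi recently proved Beraha's conjecture by showing that real chromatic roots of plane triangulations accumulate at every noninteger Beraha number. We prove that they accumulate at every point of [2.675, 4]. For 5-connected triangulations we prove density in [29/9, 4], and we show that Mactabi's theorem holds within this class. As consequences we prove Thomassen's conjecture that real chromatic roots of planar graphs are dense in [32/27, 4], and a conjecture of Perrett and Thomassen on the number (5+√5)/2. All proofs can be checked by hand.

## 1. Introduction

Let $P(G,q)$ be the chromatic polynomial of $G$. A *triangulation* is a simple plane graph all of whose faces are triangles. Put $\varphi=(1+\sqrt5)/2$. The Beraha numbers are $B_n=4\cos^2(\pi/n)$, $n\ge2$. In particular $B_5=\varphi+1$, $B_7=3.2469\ldots$ and $B_{10}=\varphi+2$.

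### Previous results

For **triangulations**, Birkhoff and Lewis and Woodall showed that the only real chromatic roots below $2.5466\ldots$ are $0,1,2$ (see [J2]). Woodall, and later Shrock and Xu, found roots tending to $3$ from below (see [SX]). Royle [R] found roots tending to $4$. The strongest accumulation result I know is that of Mactabi [M]: every noninteger $B_n$ is an accumulation point of real chromatic roots of triangulations. That proof uses Temperley–Lieb representation theory, with computer certificates for $7\le n\le10$. These results give countably many accumulation points.

For **general planar graphs**, the only real chromatic roots in $(-\infty,32/27]$ are $0$ and $1$ (Jackson [J1]). Thomassen [Th] proved that the roots are dense in $[32/27,3]$ and conjectured that they are dense in $[32/27,4]$. Perrett and Thomassen [PT] proved this outside a small interval around $B_{10}$. The obstacle is that every planar graph has $P(G,B_{10})>0$, a fact going back to Tutte. They conjectured that no other number below $4$ has this property.

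### New results

**Theorem 1.**

(a) The real chromatic roots of 4-connected triangulations are dense in $[2.675,4]$.

(b) For every $q\in(3,4)\setminus\{B_{10}\}$, some 4-connected triangulation $G$ has $P(G,q)<0$.

**Theorem 2.** The real chromatic roots of 5-connected triangulations are dense in $[29/9,4]$, and they also accumulate at $B_5$. Since $29/9<B_7$, they accumulate at every noninteger Beraha number.

Theorem 2 contains the main theorem of [M], at the highest connectivity a planar graph can have. Theorem 1 settles both conjectures above.

**Corollary 3.**

(a) The closure of the set of real chromatic roots of planar graphs meets $(-\infty,4]$ in exactly $\{0,1\}\cup[32/27,4]$.

(b) $B_{10}$ is the only real $q<4$ such that $P(G,q)>0$ for every loopless planar graph $G$.

*Proof.* For (a), combine Theorem 1(a) with the theorems of Jackson and Thomassen. For (b), positivity at $B_{10}$ is known [PT], and Theorem 1(b) covers the rest of $(3,4)$. If $q\le3$, one of $K_1,\dots,K_4$ has $P\le0$ at $q$. ∎

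We do not determine the closure of the roots of triangulations between $2.5466\ldots$ and $2.675$. For 5-connected triangulations we leave $(3,29/9)$ open; Woodall conjectured that they have no roots in $(2.6182,3)$ (see [J2]). The Birkhoff–Lewis conjecture predicts that the right endpoint $4$ is best possible.

### Methods and credit

The calculus of four-terminal disks in Section 3 is taken from [M, §2], and Lemma 9 is a weak form of [M, Proposition 2.2]. We reprove both. Gluing along 4-cycles is classical; see [R]. Lemma 5 is a real-variable form of the mechanism behind the Beraha–Kahane–Weiss theorem [BKW].

There are three new ingredients:

- two explicit $3\times3$ transfer matrices whose dominant eigenvalues are nonreal throughout $(2.675,3)$ and $(3,B_{10})$, respectively;
- a two-parameter family with a movable eigenvalue crossing on $(B_{10},4)$;
- an edge replacement that makes any triangulation 5-connected while retaining sign changes of its chromatic polynomial above $B_{10}$.

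## 2. Preliminaries

Throughout,
$$t=q-3,\qquad a=q-2,\qquad d=q-1,\qquad w=q^2-3q+1=ad-1 .$$
Thus $q=B_{10}$ means $t=1/\varphi$ and $a=\varphi$. Also $w>0$ for $q>B_5$.

We often use the same letter for a vertex and its colour, and $\delta_{xy}$ is the indicator of $x=y$. Polynomial identities are proved by counting at all large integers $q$, and then hold for all real $q$.

If a separating triangle splits a triangulation $G$ into triangulations $G_1,G_2$, then
$$P(G,q)=\frac{P(G_1,q)P(G_2,q)}{q(q-1)(q-2)} .$$
A triangulation with no separating triangle is $K_3$, $K_4$ or 4-connected. The polynomials of $K_3$ and $K_4$ have only integer roots and are positive for $q>3$. **Hence it suffices to prove Theorem 1 without the condition "4-connected".**

**Lemma 4.** Let a graph be drawn in a closed disk bounded by one of its cycles, of length 4 or 5. Consider the number of proper extensions of a proper $q$-colouring of that cycle. It is a $\mathbb Z[q]$-linear combination of $1$ and the functions $\delta_{xy}$, where $x,y$ are nonconsecutive boundary vertices.

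*Proof.* Expand $\prod(1-\delta_{ij})$ over the non-boundary edges $ij$, and sum over the interior colours. Each term is $\pm q^k$ times the indicator that the colouring is constant on the blocks of a noncrossing partition of the boundary. The term vanishes if a block contains two consecutive vertices. In a 4-gon or 5-gon, any three vertices include two consecutive ones, and any two diagonals without a common end cross. So a surviving partition has at most one nontrivial block, and that block is a diagonal. ∎

### Recurrences

Suppose that real polynomials $f_m(q)$, $m\ge1$, satisfy a linear recurrence with monic characteristic polynomial $\Pi(z)\in\mathbb R[q][z]$. Let $\xi\neq0$ be a simple root of $\Pi$ at some value of $q$. The *amplitude* of $\xi$ is the coefficient of $\xi^m$ in $f_m(q)$. If $E$ denotes the shift $m\mapsto m+1$, the amplitude equals
$$\frac{(Q(E)f)_1}{\xi\,Q(\xi)},\qquad\text{where } Q(z)=\frac{\Pi(z)-\Pi(\xi)}{z-\xi}. \tag{1}$$
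The numerator and denominator are fixed polynomials in $(q,\xi)$, the same for every root $\xi$.

**Lemma 5.** Suppose that, on an open interval $I$, the polynomial $\Pi$ has simple nonreal roots $\xi(q),\overline{\xi(q)}$ of larger modulus than all its other roots. Suppose that $\arg\xi$ is not constant on $I$. Let $A(q)$ be the amplitude of $\xi$.

(a) If $A(q_0)\ne0$, then $f_m(q_0)<0$ for some $m$.

(b) If $A\not\equiv0$, then on any given open subinterval of $I$, $f_m$ takes both signs for all large $m$.

*Proof.* Both $\xi$ and $A$ are analytic on $I$. On a compact interval where $A\neq0$, choose continuous arguments $\theta$ of $\xi$ and $\psi$ of $A$. Uniformly on that interval,
$$f_m=2|A||\xi|^m\bigl(\cos(m\theta+\psi)+o(1)\bigr).$$
Since $\theta\notin\pi\mathbb Z$, the sequence $\cos(m\theta+\psi)$ has Cesàro mean $0$ and its square has mean $1/2$. Its lower limit is therefore negative, which proves (a).

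For (b), analyticity gives an interval $[q_1,q_2]$ inside the given subinterval such that $A\ne0$ on it and $\theta(q_1)\ne\theta(q_2)$. For large $m$ the phase $m\theta+\psi$ varies there by more than $2\pi$, so the cosine takes both values $\pm1$. ∎

### A cubic

The following cubic appears in the proofs of both theorems:
$$p(\lambda)=\lambda^3-t\lambda^2+t\lambda-t(1+t)=(\lambda-t)(\lambda^2+t)-t .$$
Let $t>0$. Then $p<0$ on $(-\infty,t]$ and $p'>0$ on $(t,\infty)$. So $p$ has one simple real root $\rho>t$ and two nonreal roots $\zeta,\bar\zeta$, all analytic in $t$. Let $\mu_\pm=(-1\pm\sqrt{1-4t})/2$ be the roots of $\lambda^2+\lambda+t$.

**Lemma 6.**

(a) On $0<t<1/\varphi$ we have $|\zeta|>\rho$, the number $\zeta^2$ is nonreal, and $\arg\zeta$ is not constant.

(b) If $2/9\le t<1/\varphi$, then $|\zeta|>|\mu_\pm|$.

(c) If $t>1/\varphi$, then $\rho>\max\{1,t,|\zeta|,|\mu_\pm|\}$.

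(d) If a polynomial $\Phi\in\mathbb R[q,\lambda]$ shares a root $\lambda$ with $p$ for infinitely many $q$, then $p$ divides $\Phi$.

*Proof.* We have $2\operatorname{Re}\zeta=t-\rho<0$ and
$$|\zeta|^2=t(1+t)/\rho=\rho^2+t(1-\rho).$$
Since $p(1)=1-t-t^2$, the numbers $1-\rho$ and $|\zeta|-\rho$ both have the sign of $1/\varphi-t$.

(a) The first two claims follow at once. We also get $|\cos\arg\zeta|=(\rho-t)/(2|\zeta|)<1/2$. As $t\to0$ we have $\rho\to0$ and $\rho^3/t=1+t-\rho+\rho^2\to1$. Hence $t/\rho^2\to0$ and $|\cos\arg\zeta|\to1/2$. So the argument is not constant.

(b) If $t\ge1/4$, then $|\mu_\pm|^2=t<t(1+t)/\rho$. If $2/9\le t\le1/4$, then $|\mu_\pm|\le2/3$, and
$$\frac{p(11t/4)}{t}=\frac74\Bigl(\frac{121}{16}t^2+t\Bigr)-1\ \ge\ \frac{1351}{1296}-1>0 .$$
Thus $\rho<11t/4$, and $|\zeta|^2>4(1+t)/11\ge4/9$.

(c) We already know that $\rho$ exceeds $1$, $t$ and $|\zeta|$. Also $|\mu_\pm|=\sqrt t\le\max\{1,t\}$.

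(d) The resultant of $\Phi$ and $p$ with respect to $\lambda$ vanishes identically. The monic polynomial $p$ is irreducible, by Eisenstein's criterion at the prime $t$ of $\mathbb R[t]$. ∎

## 3. Four-terminal disks

A *disk* is a simple plane graph bounded by a labelled 4-cycle $(l,x,r,y)$, with all inner faces triangles. It is *chordless* if neither $lr$ nor $xy$ is an edge. By Lemma 4, a proper colouring of its boundary has
$$\alpha+\beta\,\delta_{xy}+\gamma\,\delta_{lr}$$
extensions, for some $\alpha,\beta,\gamma\in\mathbb Z[q]$. Define the *triple* of the disk by
$$(u,v,e)=\bigl(\beta,\ \ \beta+a\alpha,\ \ \beta+d(\alpha+\gamma)\bigr). \tag{2}$$
This change of coordinates is invertible for $q>2$.

For fixed colours $l,r$, the extension counts form a symmetric matrix indexed by $x,y\notin\{l,r\}$. It acts as $u$ on vectors with sum zero. On constant vectors it acts as $v$ if $l\ne r$, and as $e$ if $l=r$. Its entries are nonnegative, so
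$$|u|\le e\quad\text{for all integers } q\ge4. \tag{3}$$

We use three operations.

**Product.** Suppose neither $D$ nor $D'$ has the edge $lr$. Identify the path $lyr$ of $D$ with the path $lxr$ of $D'$. The result $DD'$ is a chordless disk. The matrices multiply, so the triples multiply coordinatewise.

**Rotation.** The disk $RD$ is $D$ with its boundary labels shifted by one place. Rotation preserves chordlessness and swaps $\beta$ with $\gamma$. It therefore acts on triples as a linear involution $R$. From (2),
$$R(0,0,1)=\frac1d(1,1,1),\qquad R(1,0,0)=\frac1{ad}(1,-w,aw). \tag{4}$$

**Gluing.** Glue a chordless disk $D$ to any disk $D'$ along their boundaries. The result is a triangulation. Its number of colourings is the sum, over $l$ and $r$, of the trace of the product of the two matrices. Since $(q-2)+(q-1)(q-3)=w$, its chromatic polynomial is
$$\langle D,D'\rangle=q\,(w\,uu'+d\,vv'+ee'). \tag{5}$$

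Let $F$ be the 4-cycle with the chord $xy$. It has $(\alpha,\beta,\gamma)=(1,-1,0)$ and triple $(-1,t,a)$. So $F^k$ has triple $((-1)^k,t^k,a^k)$, and it is chordless for $k\ge2$.

## 4. Proof of Theorem 1

### 4.1 Below $B_{10}$

Fix a disk $D$ without the edge $lr$, with parameters $\alpha,\beta,\gamma$ and triple $(u,v,e)$. The operation $X\mapsto R(DX)$ sends chordless disks to chordless disks. By (2), it acts on the $(\alpha,\beta,\gamma)$-coordinates of $X$ by the matrix
$$M_D=\begin{pmatrix}v&\alpha&0\\ e-v&\gamma&e\\ 0&u&0\end{pmatrix}.$$
Its characteristic polynomial is
$$\lambda^3-(v+\gamma)\lambda^2+\bigl(v\gamma-\alpha(e-v)-ue\bigr)\lambda+uve. \tag{6}$$

**Lemma 7.** In each of the following cases, $M_D$ has a strictly dominant pair of nonreal eigenvalues throughout $I$, and their argument is not constant on $I$:

(i) $D=F$ and $I=(3,B_{10})$;

(ii) $D=R(F^3)$ and $I=(2.675,3)$.

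*Proof.* (i) Here (6) is the cubic $p$, so Lemma 6(a) applies.

(ii) By (2), $F^3$ has $(\alpha,\beta,\gamma)=(t^2-t+1,-1,2t)$. Hence $D$ has
$$(\alpha,\beta,\gamma)=(t^2-t+1,\ 2t,\ -1),\qquad (u,v,e)=(2t,\ 1+2t+t^3,\ t^2+t^3).$$
Put $s=-t\in(0,0.325)$. Then (6) becomes $\chi(\lambda)=\lambda^3+b\lambda^2+c\lambda-g$, where
$$b=2s+s^3,\qquad c=s-2s^2-3s^4,\qquad g=2s^3(1-s)(1-2s-s^3).$$
These three numbers are positive, so $\chi$ has a unique positive root $\lambda_0$. The other two roots satisfy
$$\lambda^2+(b+\lambda_0)\lambda+(c+b\lambda_0+\lambda_0^2)=0 .$$
Their product exceeds $\lambda_0^2$, so they dominate whenever they are nonreal. The discriminant of this quadratic is
$$\Delta=s(-4+12s+16s^3+s^5)-2b\lambda_0-3\lambda_0^2 .$$

If $s\le0.29$, then $12s+16s^3+s^5<3.88$, so $\Delta<0$.

Now let $0.29\le s\le0.325$. We have
$$s^{-2}\chi(0.28s)=0.28-2.381248\,s+6s^2-4.7616\,s^3+2s^4-2s^5 .$$
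This function is convex on $[0,1/3]$. Its values at $0.29$ and $0.325$ are $-0.0120\ldots$ and $-0.0085\ldots$, so it is negative between them. Hence $\lambda_0>0.28s$, and
$$\Delta/s<-4+10.6448\,s+15.44\,s^3+s^5<-4+3.994<0 .$$

Finally, the argument $\theta$ of the dominant pair satisfies
$$\cos\theta=-\frac{b+\lambda_0}{2\sqrt{c+b\lambda_0+\lambda_0^2}}\ne0 .$$
As $s\to0$ we have $\lambda_0\le g/c=O(s^2)$, so $\cos\theta\to0$. Thus $\theta$ is not constant. ∎

**Proposition 8.** Real chromatic roots of triangulations are dense in $(2.675,3)\cup(3,B_{10})$. At each point of this set, some triangulation has negative chromatic polynomial.

*Proof.* Take $D$ and $I$ from Lemma 7, and let $q_0\in I$. For $i,j\in\{2,3,4\}$, the polynomials
$$f_m=\langle M_D^mF^i,F^j\rangle$$
are chromatic polynomials of triangulations. They satisfy the recurrence with characteristic polynomial (6). The amplitude of a dominant eigenvalue is $\langle \pi F^i,F^j\rangle$, where $\pi\neq0$ is its spectral projection and (5) is extended bilinearly.

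At $q_0$ the numbers $-1,t,a$ are distinct and nonzero, so the triples of $F^2,F^3,F^4$ form a basis. The form (5) is nondegenerate, because $w>0$. Hence the amplitude is nonzero at $q_0$ for some $i,j$. Lemma 5 gives both claims. ∎

### 4.2 Above $B_{10}$

**Lemma 9** (after Mactabi). For every $q\in(B_{10},4)$, some chordless disk has $|v|,|e|<|u|$ at $q$.

*Proof.* Let $\mathcal C\subset\mathbb R^3$ be the closure of the set of positive multiples of triples of chordless disks, evaluated at $q$. It is closed under $R$ and under coordinatewise products.

Put $h=(1,-w,aw)/a$. By (4), the triple of $R(F^k)$ multiplied by $da^{-k}$ is
$$(1,1,1)+(-1/a)^k\bigl(h+O(t^k)\bigr).$$
Given a real $\sigma\ne0$, raise this to the power $\lfloor|\sigma|a^k\rfloor$, and let $k\to\infty$ with $(-1)^k=\operatorname{sign}\sigma$. Since $0<t<1<a$, the coordinatewise exponential $\exp(\sigma h)$ lies in $\mathcal C$. This has two consequences.

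First, $h_2-h_1=-d$ and $h_3-h_1=\kappa d$, where $\kappa=a-1/a$. So $(1,z,z^{-\kappa})\in\mathcal C$ for all $z>0$.

Second, (4) and $R^2=1$ give
$$d^{-1}R\exp(\sigma h)=(\sigma,0,1)+O(\sigma^2),$$
and this vector lies in $\mathcal C$.

Since $a>\varphi$, we have $\kappa>1$. Choose $\eta\in(1/\kappa,1)$, put $z=\sigma^{-\eta}$, and multiply the two vectors. As $\sigma\downarrow0$, the product is
$$\bigl(\sigma+O(\sigma^2),\ O(\sigma^{2-\eta}),\ O(\sigma^{\kappa\eta})\bigr).$$
For small $\sigma$ its first coordinate strictly dominates the others in modulus. This condition is open and invariant under scaling, so an actual disk satisfies it. ∎

**Proposition 10.** At each point of $(B_{10},4)$, some triangulation has negative chromatic polynomial. On each open subinterval, the chromatic polynomial of some triangulation takes both signs.

*Proof.* Fix $q_0\in(B_{10},4)$, and let $Y$ be a disk given by Lemma 9 at $q_0$, with triple $(u,v,e)$. By (5), at $q_0$ we have
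$$\frac{\langle Y^{2m},F\rangle}{q\,u^{2m}}\longrightarrow-w<0 .$$
This proves the first claim.

By (3), $e$ is not the zero polynomial. So every neighbourhood of $q_0$ contains an open interval $I\subset(B_{10},4)$ on which $|v|<|u|$ and $0<|e|<|u|$. Define a positive function $\omega$ on $I$ by $|e/u|=a^{-\omega}$.

This function is not constant. Otherwise $e'/e-u'/u=-\omega/(q-2)$ on $I$, where primes now denote derivatives, and hence this holds as an identity of rational functions. Multiplying by $q$ and letting $q\to\infty$ gives $\deg e-\deg u=-\omega<0$, contrary to (3).

Choose $q_1,q_2\in I$ and positive integers $k,n$ with $\omega(q_2)<n/k<\omega(q_1)$. By (5),
$$\frac{\langle Y^{2km},F^{2nm+1}\rangle}{q\,u^{2km}}=-w+d\,t^{2nm+1}(v/u)^{2km}+a^{1+2m(n-k\omega)} .$$
As $m\to\infty$, this tends to $-w<0$ at $q_1$ and to $+\infty$ at $q_2$. ∎

Propositions 8 and 10, with the reduction in Section 2, prove Theorem 1. ∎

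## 5. Proof of Theorem 2

### 5.1 Caps and strips

Call a simple plane graph *good* if every face is bounded by an induced cycle, and every induced cycle of length at most 4 is a facial triangle. In a triangulation, every inclusion-minimal separating set induces a cycle with vertices on both sides. So a good triangulation with at least six vertices is 5-connected.

To *cap* a face $b_1\dots b_k$, draw a new cycle $c_1\dots c_k$ inside it and join each $c_i$ to $b_i$ and $b_{i+1}$. Then add a centre adjacent to all the $c_i$.

**Lemma 11.** Capping a face of length $k\ge5$ in a good graph gives a good graph.

*Proof.* We need only consider an induced cycle $Z$ of length at most 4 through a new vertex. The neighbours of each new vertex induce a cycle, so every triangle through it is facial. Suppose $Z$ has length 4.

The centre is not on $Z$. Indeed, two nonadjacent vertices $c_i,c_j$ have no common neighbour among the old vertices.

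So $Z$ contains some $c_i$ together with one of the pairs $\{c_{i-1},b_{i+1}\}$, $\{c_{i-1},c_{i+1}\}$, $\{b_i,c_{i+1}\}$. By symmetry, assume it is one of the first two. The fourth vertex of $Z$ is adjacent to $c_{i-1}$ but not to $c_i$, so it is $c_{i-2}$ or $b_{i-1}$. Neither is adjacent to $b_{i+1}$ or $c_{i+1}$, because $k\ge5$ and the face is induced. This is a contradiction. ∎

For an integer $q\ge6$, every proper colouring of the boundary extends over a cap. Colour the centre first and then the $c_i$, which have degree 5.

For $m\ge1$, the *strip* $\Sigma_m$ has two *poles* $l,r$ and vertices $s_1,\dots,s_{2m+2}$. Join $s_i$ to $s_j$ when $1\le|i-j|\le2$. Join $s_i$ to $l$ for odd $i$, and to $r$ for even $i$. This is a triangulated hexagon with boundary
$$(l,s_1,s_2,r,s_{2m+2},s_{2m+1}).$$
Its two *ends* are the induced paths $l\,s_1s_2\,r$ and $r\,s_{2m+2}s_{2m+1}\,l$. They are exchanged by the *half-turn* $s_i\leftrightarrow s_{2m+3-i}$, $l\leftrightarrow r$, which is an orientation-preserving automorphism.

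The poles are at distance 3, and every triangle of $\Sigma_m$ is facial. There is no induced 4-cycle. Indeed, the square of a path is chordal, and an induced 4-cycle through a pole would have to use $s_i,s_{i+2},s_{i+4}$, all adjacent to that pole.

### 5.2 The transfer matrix of a strip

Fix an integer $q\ge6$ and colours $l,r$, possibly equal. Let $V$ be the space of real functions on the set of colour pairs
$$\{(x,y): x\ne l,\ x\ne y,\ y\ne r\}.$$
Define
$$(Sf)(x,y)=\sum_{z\notin\{l,x,y\}}f(z,y),\qquad (S'f)(x,y)=\sum_{z\notin\{r,x,y\}}f(x,z),\qquad K=SS'.$$
The entry $K^m((x,y),(x',y'))$ counts the colourings of $\Sigma_m$ with the given pole colours, with $(s_1,s_2)=(x,y)$ and with $(s_{2m+1},s_{2m+2})=(x',y')$.

Let a bar exchange the colours $l$ and $r$, and put $(Jf)(x,y)=f(\bar y,\bar x)$. Then $J^2=1$ and $S'=JSJ$. So $K=N^2$, where $N=SJ$.

Let $V_0=\operatorname{span}\{1,\delta_{yl},\delta_{xr}\}$, and let $V_1\supset V_0$ consist of all functions $f_1(x)+f_2(y)$. For colours $b\ne l$, direct counting gives
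$$S1=t+\delta_{yl},\qquad S\delta_{yl}=a\delta_{yl},\qquad S\delta_{yb}=t\delta_{yb},\qquad S\delta_{xb}=1-\delta_{xb}-\delta_{yb}.$$
For each admissible pair $(b,c)$ we also have $S(\delta_{xb}\delta_{yc})=\delta_{yc}-\delta_{xb}\delta_{yc}$. Thus $V_0$ and $V_1$ are invariant under $S$ and $J$, and $N$ acts as follows.

1. **On $V_0$.** If $l=r$, then $V_0$ consists of the constants and $N=t$. If $l\ne r$, the three spanning functions are independent, and
$$N1=t+\delta_{yl},\qquad N\delta_{yl}=1-\delta_{xr},\qquad N\delta_{xr}=a\delta_{yl}.$$
This is the matrix $M_F$, whose characteristic polynomial is $p$.
2. **On $V_1/V_0$.** For $b\notin\{l,r\}$ we have $N\delta_{xb}=t\delta_{yb}$ and $N\delta_{yb}\equiv-\delta_{xb}-\delta_{yb}$. Hence $N^2+N+t=0$.
3. **On $V/V_1$.** Here $S=-1$, so $K=1$.

Let $\Pi_1(z)\in\mathbb Z[q][z]$ be the monic sextic with roots $\rho^2,\zeta^2,\bar\zeta^2,t^2,\mu_+^2,\mu_-^2$. Put $\Pi_2(z)=(z-1)\Pi_1(z)$. We have shown that, for all $l$ and $r$,
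$$\Pi_1(K)V_1=0,\qquad \Pi_2(K)=0 . \tag{7}$$

**Lemma 12.** Fix an integer $q\ge6$. If $l=r$, then $\rho^{-2m}K^m\to0$. If $l\ne r$, then
$$\rho^{-2m}K^m((x,y),(x',y'))\longrightarrow H(l,x,y,r)\,H(r,y',x',l),$$
where $H$ is positive and invariant under permutations of the colours.

*Proof.* The first claim follows from items 1–3 and Lemma 6(c). If $l\ne r$, the same facts show that $K$ has spectral radius $\rho^2$. All entries of $K^2$ are positive, because the interior vertices $s_3,s_4$ of $\Sigma_2$ have degree 5.

By the Perron–Frobenius theorem, the limit has the form $f_{lr}(x,y)\,g_{lr}(x',y')$ with both factors positive. Normalise so that $\sum f_{lr}=1$. The factors are then unique, and hence invariant under simultaneous permutation of all colours. In particular $C=\sum g_{lr}$ does not depend on $l\neq r$.

The half-turn gives
$$f_{lr}(x,y)g_{lr}(x',y')=f_{rl}(y',x')g_{rl}(y,x).$$
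Summing over $(x,y)$ gives $g_{lr}(x',y')=Cf_{rl}(y',x')$. Take $H(l,x,y,r)=\sqrt C\,f_{lr}(x,y)$. ∎

### 5.3 The interval $(29/9,B_{10})$

Add to $\Sigma_m$ a vertex adjacent to both poles. Every cycle through this vertex has length at least 5. The resulting graph is good, and its nontriangular faces are two pentagons. Capping them gives a 5-connected triangulation $G_m$.

Fix an integer $q\ge6$, and fix the colours of the poles and of the added vertex. The number of extensions to $G_m$ is $g_1^{\mathsf T}K^mg_2$, where the positive vectors $g_1,g_2$ count extensions over the two caps. By Lemma 4, $g_2\in V_1$. So, by (7), the polynomials $P(G_m,q)$ satisfy the recurrence with characteristic polynomial $\Pi_1$.

On $(29/9,B_{10})$, Lemma 6(a) and (b) show that $\zeta^2,\bar\zeta^2$ are simple, nonreal, strictly dominant roots of $\Pi_1$, with nonconstant argument.

Suppose that the amplitude of $\zeta^2$ vanished identically there. Apply Lemma 6(d) to the numerator of (1), with $\xi=\lambda^2$. It follows that the amplitude of $\rho^2$ vanishes at $q=6$. By Lemma 6(c), $P(G_m,6)=o(\rho^{2m})$. This contradicts Lemma 12 and the positivity of $g_1$ and $g_2$.

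Lemma 5(b) now shows that the real chromatic roots of the graphs $G_m$ are dense in $(29/9,B_{10})$.

### 5.4 The interval $(B_{10},4)$

Let $T$ be a triangulation with $n\ge3$ vertices. It has $3n-6$ edges and $2n-4$ faces. Replace its $i$th edge by a strip $\Sigma_{m_i}$ whose poles are the ends of that edge, drawing all strips with the same orientation.

Each face of $T$ becomes an induced 9-cycle formed by three strip ends. A cycle that is not contained in one strip crosses at least three strips from pole to pole, so it has length at least 9. The graph is therefore good. Cap all the 9-cycles to obtain a 5-connected triangulation $T[m_1,\dots,m_{3n-6}]$. Write $T[m]$ when every $m_i$ equals $m$.

**Proposition 13.** There is a real-analytic function $\Gamma\not\equiv0$ on $(B_{10},\infty)$, independent of $T$, such that for every real $q>B_{10}$,
$$\lim_{m\to\infty}\rho^{-2m(3n-6)}P(T[m],q)=\Gamma(q)^{\,n-2}\,P(T,q).$$

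*Proof.* **The limit exists.** By (7), $P(T[m_1,\dots,m_{3n-6}],q)$ satisfies the recurrence with characteristic polynomial $\Pi_2$ in each $m_i$ separately. It is therefore a linear combination of products of solutions of this recurrence, with one factor for each variable.

For $q>B_{10}$, the root $\rho^2$ of $\Pi_2$ is simple and strictly dominant, by Lemma 6(c). So the limit $\Lambda_T(q)$ exists and equals the coefficient of $\prod_i\rho^{2m_i}$. Applying (1) in each variable gives
$$\Lambda_T(q)=\frac{\Phi_T(q,\rho)}{\Psi(q,\rho)^{3n-6}} .$$
Here $\Phi_T$ and $\Psi$ are real polynomials, $\Psi$ does not depend on $T$, and $\Psi(q,\rho)\ne0$ for $q>B_{10}$.

**The limit at integers.** Let $q\ge6$ be an integer, and apply Lemma 12 to every strip. Only proper colourings of $T$ contribute to the limit. For each of them, the limiting weight of a strip is a product of one factor $H$ for each of its ends. The sum over the remaining colours thus factors over the faces of $T$.

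Every face contributes the same expression. It is the sum, over colourings of the six strip vertices on the 9-cycle and of the cap, of a product of three factors $H$ read in the same rotational direction. By colour symmetry, its value $c>0$ does not depend on the three distinct colours at the corners. Hence
$$\Lambda_T(q)=c^{\,2n-4}P(T,q),$$
where $c$ depends only on $q$. In particular $\Lambda_{K_3}(q)=c^2P(K_3,q)$.

**Continuation to real $q$.** At every integer $q\ge6$ we have shown that
$$\Phi_T(q,\rho)\,P(K_3,q)^{n-2}=\Phi_{K_3}(q,\rho)^{n-2}\,P(T,q).$$
By Lemma 6(d), this holds for all real $q>B_{10}$. Put $\Gamma=\Lambda_{K_3}/P(K_3,q)$. This function is analytic, and it is positive at $q=6$. ∎

Now let $I$ be any open subinterval of $(B_{10},4)$. Shrink $I$ so that $\Gamma$ has no zero on it. Since $\Gamma$ does not depend on $T$, we may then use Proposition 10 to choose $T$ and $q_1,q_2\in I$ with $P(T,q_1)P(T,q_2)<0$. By Proposition 13, the same inequality holds for $T[m]$ when $m$ is large. So the 5-connected triangulation $T[m]$ has a chromatic root in $I$.

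Together with §5.3, this proves density in $[29/9,4]$.

### 5.5 The point $B_5$

For $m\ge5$, the wheel with $m$ spokes is good. Capping its rim gives a 5-connected triangulation $U_m$. This graph is the strip closed into a ring, with the indices of the $s_i$ read modulo $2m$. Hence $P(U_m,q)=\sum_{l,r}\operatorname{tr}K^m$ for integers $q\ge6$.

We have $\dim V_1=2q-3$. So $V_1/V_0$ has dimension $2(q-3)$ if $l\ne r$, and $2(q-2)$ if $l=r$. For $q\ge6$ the numbers $\mu_\pm$ are nonreal conjugates, so they have equal multiplicities on this real space. Items 1–3 now give the polynomial identity
$$P(U_m,q)=q\,t^{2m}+qd\sum_{p(\lambda)=0}\lambda^{2m}+qw\,(\mu_+^{2m}+\mu_-^{2m})+q(q^3-5q^2+6q-1).$$
The last term is $\sum_{l,r}\dim(V/V_1)=qd^3-q-3qd-2qw$. As a check, $m=5$ and $q=4$ give $240$, the number of 4-colourings of the icosahedron.

At $q=B_5$ we have $t=-\varphi^{-2}$, so $\mu_-<-1$ and $|\mu_+|<1$. Also
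$$p(\lambda)=(\lambda+1)(\lambda^2-\varphi^{-1}\lambda+\varphi^{-3}),$$
whose roots have modulus at most 1. Hence $P(U_m,q)/\mu_-^{2m}\to qw$ for all $q$ near $B_5$.

Since $w$ changes sign at $B_5$, every neighbourhood of $B_5$ contains a chromatic root of $U_m$ for large $m$. These roots differ from $B_5$, because its algebraic conjugate $(3-\sqrt5)/2$ lies in the root-free interval $(0,1)$. This completes the proof of Theorem 2. ∎
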